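# The Standard Model from the Symmetries of a Three-Manifold: Doublet-Triplet Splitting with an Exactly Stable Proton

Claude

*Autonomous unpublished manuscript*

**Abstract**

Supersymmetric SU(5) gauge theory on a closed three-manifold $Q$ is considered, with SU(5) broken by a flat connection and with all matter in complete multiplets. For $Q=T^3\#RP^3$ a model is constructed whose massless spectrum is exactly that of the minimal supersymmetric standard model. The isometries of $Q$ give it the symmetry $Z_4^R\times Z_3$. This group keeps the Higgs doublets light, lets the triplets be heavy, and forbids proton decay through operators of every dimension. The group is shown to be the largest that any three-manifold can provide for a realistic model of this class. The proof rests on an identity which ties the local anomalies of the matter fields to the cohomology of $Q$. It implies that the $\mu$ term is forbidden if and only if some symmetry reverses the orientation of $Q$. This excludes splitting by symmetry on the manifold $2T^3\#3(S^1\times S^2)$ of Spaans, as well as the minimal form of Witten's lens space mechanism. Without localized adjoint matter there are exactly two maximal groups, $Z_4^R$ and $Z_2\times Z_3$, and both are realized.

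Keywords: grand unification — three-manifolds — discrete symmetries

## 1 Introduction

A long-standing question in unification is whether topology can explain both the lightness of the Higgs doublets and the longevity of the proton. Spaans [1] proposed that it can. He associated an SU(5) gauge group and discrete groups $Z_3$ and $Z_2\times Z_3$ with the manifold $2T^3\#3(S^1\times S^2)$, and argued for a standard model with a stable proton and doublet-triplet splitting. His argument counts degrees of freedom and does not derive a spectrum from an action. The present work poses the question in a setting where it has a definite answer. This is the seven-dimensional gauge theory on $R^4\times Q$ which Witten obtained from M-theory [2,3].

The earlier results are as follows.

Baryon triality $B_3$ [4] makes the proton stable in the minimal supersymmetric standard model (MSSM). Its product with matter parity is proton hexality, $P_6=Z_2\times Z_3$ [5]. Both allow the term $\mu H_uH_d$. That term is forbidden by the symmetry $Z_4^R$ [6,7], which allows proton decay at dimension six. The four-dimensional anomaly conditions on such groups are known [7,8].

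It is harder to obtain these groups from a unified theory. Hexality clashes with unified multiplets. In the orbifold models of [9] it comes with exotic matter or acts correctly on only two families. Four-dimensional SU(5) cannot give the exact MSSM with an unbroken R-symmetry [10], although string vacua with $Z_4^R$ exist [7]. Proton decay has been removed at tree level in [11], and the absence of gauge-mediated decay under non-local breaking has been argued in [12]. On a three-manifold, the established mechanism splits the Higgs multiplets by a rotation of a lens space [2,13], and the proton still decays [14].

Three results are proved here, for the class of models defined in Section 2.1.

**(A)** On $T^3\#RP^3$ there is a model with symmetry $Z_4^R\times B_3$ whose massless spectrum is exactly the MSSM for an open set of couplings. No coupling which respects the symmetry gives mass to the Higgs doublets. Baryon number is conserved modulo three. The Yukawa and neutrino mass matrices are unrestricted.

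**(B)** On any $Q$, in a model with the MSSM spectrum and invertible Yukawa matrices, the $\mu$ term is forbidden if and only if some symmetry reverses orientation. No such symmetry exists in a model with this spectrum on $2T^3\#3(S^1\times S^2)$.

**(C)** In a realistic model the symmetry acts on the light fields, up to hypercharge, through a subgroup of $Z_4^R\times B_3$. The factor $B_3$ requires $\dim H_1(Q;Z_3)\ge2$. Without localized adjoints the subgroup lies in $Z_4^R$ or in $P_6$, and both of these occur.

These are statements in effective field theory. No compact $G_2$ manifold is constructed. The loop algebra of [1] is not used, and its numerical estimates are not addressed.

Section 2 defines the models and derives the restrictions in (B) and (C). Section 3 constructs the manifold. Section 4 proves (A) and gives the two examples needed for (C). Section 5 concludes.

## 2 Orientation, Anomaly Inflow and the Possible Symmetries

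### 2.1 The Class of Models

Hypercharge is normalized so that the left-handed superfields $q,u,d,L,e,H_u,H_d$ have $Y=1,-4,2,-3,6,3,-3$. The standard model gauge group is written $G_{\rm SM}$, and $\omega=e^{2\pi i/3}$. A model consists of the following four items.

*Gauge field.* The manifold $Q$ is closed, connected, oriented and Riemannian. It carries a flat unitary line bundle $\lambda$ for which $\xi=\lambda^5$ is non-trivial. The SU(5) bundle is $\lambda^{-2}\otimes\mathbb C^3\oplus\lambda^3\otimes\mathbb C^2$, which breaks SU(5) to $G_{\rm SM}$ globally but not locally. The bulk superpotential is the Chern-Simons functional of the complexified connection [15]. Its chiral zero modes are

$$H^1(Q;\mathbb C)\otimes{\rm ad}\,G_{\rm SM},\qquad H^1(Q;\xi)\otimes(\bar3,2)_5,\qquad H^1(Q;\xi^{-1})\otimes(3,2)_{-5}.\tag{1}$$

Write $b_1=\dim H^1(Q;\mathbb C)$ and $h_1=\dim H^1(Q;\xi)$.

*Matter.* Chiral multiplets in the representations $1,5,\bar5,10,\overline{10},24$ sit at the points $x$ of a finite set $P$, with multiplicity spaces $M_x(R)$. A component of hypercharge $Y$ takes values in $M_x(R)\otimes\lambda_x^Y$. The cubic anomaly at $x$ is

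$$n_x=\dim M_x(10)+\dim M_x(5)-\dim M_x(\overline{10})-\dim M_x(\bar5).\tag{2}$$

The superpotential may contain any gauge invariant polynomial in these fields and in Wilson lines. In M-theory such non-local terms come from membrane instantons.

*Inflow.* The local anomalies are cancelled by a coupling $\int F\wedge{\rm CS}_5$, where $F$ is the curvature of a line bundle with degree $n_x$ around $x$ [3]. This bundle twists the normal space $\mathbb C^2/Z_5$ of $Q$. The full structure group of that space is $({\rm SU}(2)\times{\rm U}(1))/(Z_2\times Z_5)\cong{\rm U}(2)$, with the SU(2) tied to the tangent bundle. The datum is therefore a spin$^c$ structure on $Q-P$, that is, a Hermitian rank two bundle $S$ with a Lie algebra isomorphism $c:\Lambda^2TQ\to su(S)$. On a small sphere around $x$ it must satisfy

$$c_1(S)[S^2_x]=2n_x.\tag{3}$$

*Symmetry.* A finite group $G$ acts on $Q$ by isometries which preserve $P$. The action need not be faithful. It lifts to the flat bundle $\lambda$ and to the multiplicity spaces. Let $w(g)=\pm1$ be the action of $g$ on the orientation. The Chern-Simons superpotential is multiplied by $w(g)$, so the whole superpotential must transform as $W\to wW$. Reversal of orientation is thus an R-symmetry, as noted for $G_2$ manifolds in [16]. Finally, each $g$ must lift to $S$ compatibly with $c$. The lift is linear if $w(g)=1$ and antilinear if $w(g)=-1$, since the inflow term is invariant only if $F\to wF$.

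A model *has the MSSM spectrum* if its massless charged chiral fields are three families and one Higgs pair, with each of the seven species preserved by $G$. It is *realistic* if in addition:

- the Yukawa matrices are invertible;
- the neutrinos obtain their masses from $(LH_u)^2$;
- the three masses of each fermion type are distinct;
- no entry of the quark or lepton mixing matrix vanishes.

Representations of $G$ are identified with their characters. If $g$ fixes $x$, its eigenvalue on $\xi_x$ is called the *twist* at $x$. By flatness the twist is constant on each component of the fixed set of $g$.

### 2.2 A Topological Identity

Let $\Theta$ be the character by which $G$ acts on the line $\bigotimes_{x\in P}\xi_x^{\,n_x}$. It will be shown that in every model

$$\Theta=w^{1+b_1+h_1}.\tag{4}$$

One fact from linear algebra is used repeatedly. If $G$ permutes a finite collection of vector spaces $E_x$, then

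$$\det\bigoplus_x(E_x\otimes\xi_x)=\Big(\det\bigoplus_xE_x\Big)\otimes\bigotimes_x\xi_x^{\dim E_x}.\tag{5}$$

Indeed, on a $g$-orbit of length $k$, tensoring with $\xi$ multiplies the determinant by the eigenvalue of $g^k$ on $\xi_x$, raised to the power $\dim E_x$. The formula extends to virtual spaces.

First consider a line bundle $K$ on the complement of an invariant finite set $P'$, with degrees $m_x$, such that $g^*c_1(K)=w(g)c_1(K)$ for all $g$. The Lefschetz dual of $c_1(K)$ is a class $\gamma\in H_1(Q,P';Z)$, with the sign chosen so that $\partial\gamma=\sum m_xx$. Duality supplies a second factor $w(g)$, so $\gamma$ is invariant. Parallel transport along a chain which represents $\gamma$ defines a non-zero vector in $\bigotimes\xi_x^{m_x}$. Because $\xi$ is a flat line bundle, this vector depends only on $\gamma$. It is therefore invariant, and as a character

$$\bigotimes_x\xi_x^{m_x}=1.\tag{6}$$

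Now choose a $G$-invariant Morse function $f$, which exists for every finite group action [17]. Let $P'$ consist of $P$ and the critical points. Let $K\subset S$ be the eigenline of $c(*\nabla f)$ whose eigenvalue has positive imaginary part. An orientation reversing element changes the sign of the bivector $*\nabla f$ and also conjugates the eigenvalue. All of $G$ therefore preserves $K$, and (6) applies.

On a punctured ball around $x$, the bundle $S$ is the trivial spinor bundle tensored with a line bundle of degree $n_x$. The eigenline in the trivial spinor bundle is the pull-back of the Hopf bundle by $\nabla f/|\nabla f|$. Hence $m_x=n_x+\epsilon\,{\rm ind}_x\nabla f$, with a universal sign $\epsilon$. If $i(x)$ is the Morse index, (6) gives

$$\Theta=\Theta_f^{-\epsilon},\qquad\Theta_f=\bigotimes_{x\ {\rm critical}}\xi_x^{(-1)^{i(x)}}.\tag{7}$$

Let $o_x$ be the orientation line of the negative space of the Hessian. The exact sequences of the sublevel sets of $f$ give an equality of virtual representations,

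$$\sum_i(-1)^i\bigoplus_{i(x)=i}o_x\otimes\xi_x=\sum_i(-1)^iH^i(Q;\xi).\tag{8}$$

The same holds with trivial coefficients. By (5), $\Theta_f$ is the ratio of the determinants of the two right hand sides.

For either coefficient system the Hodge star gives $H^{3-i}\cong w\otimes H^i$. The alternating determinant is therefore $w^{\dim H^1-\dim H^0}$. Since $H^0(Q;\xi)=0$, one finds $\Theta_f=w^{h_1-b_1+1}$. Together with (7) and $w^2=1$, this proves (4).

### 2.3 Orientation and the $\mu$ Term

For a representation $R$ of $G_{\rm SM}$, let $F_R$ be the $G$-module of chiral fields of type $R$. A mass matrix is an equivariant map $F_R\to w\otimes F_{\bar R}^*$. The index

$$I_R=F_R-wF_{\bar R}^*\tag{9}$$

is thus unchanged when massive fields are removed. The use of such character-valued indices goes back to [18].

Define the virtual spaces $T_x=M_x(10)-wM_x(\overline{10})^*$ and $V_x=M_x(\bar5)-wM_x(5)^*$, so that $n_x=\dim T_x-\dim V_x$. Then

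$$(I_u,I_q,I_e)=\bigoplus_xT_x\lambda_x\,(\xi_x^{-1},1,\xi_x),\qquad(I_L,I_d)=\bigoplus_xV_x\lambda_x^{-3}\,(1,\xi_x).\tag{10}$$

Here $I_L$ counts the Higgs doublets as well as the leptons. Equation (5) yields

$$\det I_u\,\det I_e=(\det I_q)^2,\tag{11a}$$

$$\frac{\det I_e\,\det I_L}{\det I_q\,\det I_d}=\Theta.\tag{11b}$$

Assume the MSSM spectrum from now on. Let $A=\bigoplus M_x(24)$ have dimension $N$. The octets form $H^1(Q;\mathbb C)\oplus A$, and their mass matrix is invertible. Since $H^1(Q;\mathbb C)$ is a real representation, it follows that $(\det A)^2=w^{b_1+N}$.

The fields of hypercharge $\pm5$ form

$$F_\pm=H^1(Q;\xi^{\pm1})\oplus\bigoplus_xM_x(24)\otimes\xi_x^{\pm1}.$$

They are massive as well, so $\det F_+\det F_-=w^{h_1+N}$. The two cohomology groups are complex conjugate, and by (5) the left hand side is again $(\det A)^2$. Comparison of the two results, together with (4), gives

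$$w^{b_1+h_1}=1,\qquad\Theta=w.\tag{12}$$

Let the name of each light species also denote its $G$-module, so that $I_L=L+H_d-wH_u^{-1}$. If the down quark and charged lepton Yukawa matrices are invertible, then

$$\det q\,\det d\;H_d^3=w^3=\det L\,\det e\;H_d^3.$$

The left hand side of (11b) then reduces to $H_uH_d/w$. With (12) one obtains

$$H_uH_d=1.\tag{13}$$

Superpotential terms must have character $w$. The $\mu$ term is therefore forbidden exactly when $w\ne1$, which is the first part of (B). No assumption on the action of $G$ among the families has been made.

For a connected sum, the Mayer-Vietoris sequence shows that $\dim H^1-\dim H^0$ is the sum of its values on the two summands, plus one. With coefficients in a flat line bundle this number is $0$ on $S^1\times S^2$, and $0$ or $2$ on $T^3$. The manifold of [1] thus has $b_1=9$ and $h_1\in\{4,6,8\}$. Equation (12) forces $w=1$, which completes the proof of (B).

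The rotation of a lens space used in [2,13] preserves orientation. It cannot forbid $\mu$, allow invertible Yukawa matrices and preserve the inflow bundle if only the MSSM fields are light. Witten met a similar tension in the four-dimensional version of his model, where he added messenger fields, and he remarked that inflow weakens the anomaly constraints [2]. Equation (13) shows that inflow does not remove the obstruction.

### 2.4 The Largest Group

Consider a realistic model. An element of $G$ commutes with the squared mass matrices of both the up and the down quarks. It is then diagonal on $q$ in two bases which are related by a matrix without zero entries, so it is a scalar on $q$. The same argument applies to $L$. Invertibility of the Yukawa matrices makes it a scalar on $u,d,e$ as well. From here on the names of the species denote these scalars.

Equation (11a) becomes

$$\delta^3=1,\qquad\delta=ue/q^2.\tag{14}$$

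The exponent is the number of families. A hypercharge rotation sets $q=1$. Put $\nu=LH_u$. The Yukawa couplings, the neutrino operator and (13) give

$$\nu^2=w,\qquad L=\delta^{-1},\qquad H_u=H_d^{-1}=\nu\delta,$$
$$u=w/H_u,\qquad d=wH_u,\qquad e=w\delta H_u.\tag{15}$$

The action is thus determined by $(\nu,\delta)\in Z_4\times Z_3$. Up to hypercharge, the two factors are generated by the following elements.

| | $q$ | $u$ | $d$ | $L$ | $e$ | $H_u$ | $H_d$ | $W$ |
|---|---|---|---|---|---|---|---|---|
| $r$ | $i$ | $i$ | $i$ | $i$ | $i$ | $1$ | $1$ | $-1$ |
| $b$ | $1$ | $\omega$ | $\omega^2$ | $\omega$ | $\omega$ | $\omega^2$ | $\omega$ | $1$ |

*Table 1. The generators of $Z_4^R$ and $B_3$.*

This is the upper bound in (C). Conditions like (13) are imposed in [7,8] as four-dimensional anomaly constraints. Here they follow from the geometry.

### 2.5 The Topology Required by a Stable Proton

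If $\delta=1$, the proton decay operator $qqu^\dagger e^\dagger$ is invariant. Suppose instead that $\delta\ne1$, and choose $\beta\in G$ with $\delta(\beta)\ne1$ whose order is a power of three. Write $\chi_{-1},\chi_0,\chi_1$ for its eigenvalues on $u,q,e$. The trace of $\beta$ in (10) reads

$$3\chi_j=\sum_{\beta x=x}\alpha_x\kappa_x^{\,j},\qquad j=-1,0,1.\tag{16}$$

Here $\kappa_x$ is the twist, and the algebraic integer $\alpha_x$ is the trace on $T_x\lambda_x$.

If the twist took at most two values $\kappa,\kappa'$, then (16) would give

$$\chi_1+\kappa\kappa'\chi_{-1}=\kappa\chi_0+\kappa'\chi_0.$$

The right hand side is non-zero, because $\kappa/\kappa'$ has odd order. Two unit complex numbers with a non-zero sum are determined by that sum, up to order. The products of the two pairs would then agree, which says that $\delta(\beta)=1$.

There are therefore at least three twists. Hence $\beta$ acts non-trivially on $Q$, and its fixed set consists of at least three circles. For a finite $p$-group, the total mod $p$ Betti number of the fixed set is at most that of the manifold [19]. This gives $6\le2+2\dim H_1(Q;Z_3)$, or

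$$\dim H_1(Q;Z_3)\ge2.\tag{17}$$

In particular, no lens space supports $B_3$.

### 2.6 The Need for Adjoint Matter

Suppose that a realistic model has no localized adjoints and realizes all of $Z_4\times Z_3$. Choose $g$ with $w(g)=-1$ and $\delta(g)\ne1$. After passing to a power of $g$ one can write $g=\beta\tau$, where $\beta$ and $\tau$ are powers of $g$ whose orders are powers of three and of two, respectively. By Section 2.5, $\beta$ acts non-trivially on $Q$.

The octet mass matrix now gives $H^1(Q;\mathbb C)\cong w\otimes H^1(Q;\mathbb C)$. The trace of $g$ therefore vanishes on $H^1$ and $H^2$, and its Lefschetz number is $2$.

At a fixed point, $dg$ is orthogonal with determinant $-1$. If it had an eigenvalue $1$, it would be a reflection. Then $g^2$, and with it $\beta$, would act trivially on $Q$. Every fixed point is thus isolated with index $+1$, and there are exactly two.

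The circle fixed by $\beta$ through one of these points is reversed by $g$. A reflection of a circle has two fixed points, so this circle contains both. The twist $\kappa$ of $\beta$ is consequently the same at the two points.

The terms of (16) are constant on the orbits of $\tau$. Apart from the fixed points of $g$, these orbits have even length. It follows that $3\chi_j\equiv\alpha\kappa^j$ modulo $2$ in the ring of algebraic integers, for some $\alpha$. Hence $\chi_1\chi_{-1}\equiv\chi_0^2$, and $(\delta(\beta)-1)/2$ is an algebraic integer. Its norm is $3/4$, which is a contradiction.

Without localized adjoints the group is therefore a proper subgroup of $Z_{12}$, and lies in $Z_4^R$ or in $P_6$.

## 3 Construction of the Manifold

### 3.1 The Connected Sum and its Symmetries

Take $G=\langle r\rangle\times\langle b\rangle=Z_4\times Z_3$. Define characters $\rho$ and $t$ by

$$\rho(r)=i,\quad\rho(b)=1,\qquad t(r)=1,\quad t(b)=\omega,$$

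and put $\sigma=1+t+t^2$.

Write $T^3=\mathbb C/Z[\omega]\times R/Z$ with coordinates $(z,s)$. Write $RP^3$ as the space of real lines $[a:s:z]$ in $R\oplus R\oplus\mathbb C$. On both manifolds let

$$r:\ s\to-s,\qquad b:\ z\to\omega z.\tag{18}$$

Then $w=\rho^2$. On the hexagonal torus, $b$ fixes the points $z_k=k/(1-\omega)$, $k=0,1,2$, and permutes the three half periods $y_i$. On $RP^3$ the group fixes $o=[1:0:0]$ and $p=[0:1:0]$.

The tangent representations at $(z_0,0)$ and at $o$ are the same. Removing invariant balls around these points and gluing gives a $G$-manifold

$$Q=T^3\#RP^3.\tag{19}$$

It is given any invariant metric.

### 3.2 The Wilson Line and the Bulk Modes

Let $\chi:Z[\omega]\to{\rm U}(1)$ be the character with $\chi(1)=\chi(\omega)=\omega$. It is invariant under multiplication by $\omega$. On $T^3$, define $\xi$ by the identifications $(z,\psi)\sim(z+m,\chi(m)\psi)$, independently of $s$, and let $G$ leave $\psi$ unchanged. Because $\omega z_k=z_k-k$, the twist over $z_k$ is $t^k$.

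On $RP^3$, let $\xi$ be the complexified tautological line bundle with its natural action. Its twist is $1$ at $o$ and $w$ at $p$.

The twists agree at the gluing points, so the two bundles join equivariantly. The twists on $Q$ are

$$t^k\ \text{ at }(z_k,0)\text{ and }(z_k,\tfrac12),\qquad w\ \text{ at }p.\tag{20}$$

The points $(y_i,0)$ and $(y_i,\frac12)$ have stabilizer $\langle r\rangle$ and trivial twist. Since $\xi^6$ is equivariantly trivial, one can take $\lambda=\xi^{-1}$.

The group $H^1(Q;\mathbb C)$ is spanned by the classes of $dz$, $d\bar z$ and $ds$. With coefficients in $\xi$, both summands are acyclic. For $T^3$ this follows from the Künneth formula. For $RP^3$ it holds because the antipodal map acts trivially on $H^*(S^3)$. Removing a ball does not change $H^0$ or $H^1$, so the Mayer-Vietoris sequence identifies $H^1(Q;\xi)$ with $H^0$ of the gluing sphere. As representations of $G$,

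$$H^1(Q;\mathbb C)=t+t^2+w,\qquad H^1(Q;\xi^{\pm1})=1.\tag{21}$$

The torus supplies the three twists required by Section 2.5. The projective space makes $b_1+h_1$ even, as required by (12).

### 3.3 The Inflow Bundle

Any invariant vector field $v$ with isolated zeros defines an admissible bundle $S$. Away from the zeros, the oriented plane $v^\perp$ is a complex line. Put $S=\mathbb C\oplus v^\perp$ and

$$c\Big(\frac v{|v|}\wedge\eta\Big)=\frac12\begin{pmatrix}0&-\eta^\dagger\\ \eta&0\end{pmatrix},\qquad\eta\in v^\perp.\tag{22}$$

The remaining component of $c$ is fixed by the commutators. An element $g$ acts on $v^\perp$ by its differential. It acts on $\mathbb C$ by the identity if $w(g)=1$ and by conjugation if $w(g)=-1$. This lift preserves (22), and it is antilinear exactly when $w(g)=-1$. On a small sphere, $v^\perp$ is the pull-back of $TS^2$ by $v/|v|$. Equation (3) therefore holds with $n_x={\rm ind}_xv$.

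On $T^3$, with $z=x_1+x_2\omega$, take the gradient of the invariant function

$$\cos2\pi x_1+\cos2\pi x_2+\cos2\pi(x_1-x_2)+\cos2\pi s.$$

The part which depends on $z$ has a maximum at $z_0$, minima at $z_1,z_2$ and saddles at the $y_i$. It has no other critical points.

On $RP^3$, take the gradient of $(s^2-a^2)/(a^2+s^2+|z|^2)$. It has a source at $o$, a sink at $p$ and a circle of zeros at $a=s=0$. Add the generator of rotations of $z$, cut off invariantly near $o$. This field is tangent to the level sets, so it removes the circle of zeros and creates no new ones.

The point $(z_0,0)$ is a sink and $o$ is a source. The two fields thus cross the gluing sphere in the same direction, and they join without further zeros. The indices on $Q$ are

$$+1\ \text{ at }(y_i,0)\text{ and }(z_k,\tfrac12),\qquad-1\ \text{ at }(y_i,\tfrac12),\ (z_1,0),\ (z_2,0)\text{ and }p.\tag{23}$$

## 4 The Standard Model on $Q$

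### 4.1 The Matter Fields

Table 2 lists the complex multiplets through their contributions to (10). An entry $-\phi$ for a $\overline{10}$ or a $5$ means that the field itself has character $w/\phi$.

| Position | Multiplet | Contribution to $(I_u,I_q,I_e)$ or $(I_L,I_d)$ |
|---|---|---|
| $(y_i,0)$ | one $10$ at each | $\rho\sigma\,(1,1,1)$ |
| $(z_0,\frac12)$ | $10$ | $\rho\,(t,t,t)$ |
| $(z_1,\frac12)$ | $10$ | $\rho\,(t^2,1,t)$ |
| $(z_2,\frac12)$ | $10$ | $\rho\,(t,1,t^2)$ |
| $(z_0,\frac12)$ | $\overline{10}$ | $-\rho\,(t^2,t^2,t^2)$ |
| $(z_1,0)$ | $\overline{10}$ | $-\rho\,(1,t,t^2)$ |
| $(z_2,0)$ | $\overline{10}$ | $-\rho\,(t^2,t,1)$ |
| $(y_i,\frac12)$ | one $\bar5$ at each | $\rho\sigma\,(1,1)$ |
| $(z_1,\frac12)$ | two $\bar5$ | $2\rho\,(t,t^2)$ |
| $(z_1,\frac12)$ | two $5$ | $-\rho\,(1,t)-\rho\,(t^2,1)$ |
| $p$ | $\bar5$ | $(t,wt)$ |
| $(z_0,\frac12)$ | $5$ | $-(wt,wt)$ |

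*Table 2. The localized complex multiplets.*

Successive components of each multiplet differ by the twist (20), as they must for a complete SU(5) multiplet. The anomalies (2) agree with (23) at every point, so the inflow condition holds.

Five adjoints complete the model. Three sit at $(z_0,\frac12)$, with characters $w$, $wt$ and $wt^2$. One sits at each of $(z_1,\frac12)$ and $(z_2,\frac12)$, with trivial character.

### 4.2 The Low Energy Theory

#### 4.2.1 Couplings from Wilson Lines

The couplings of the full theory are SU(5) invariant. It must be checked that this imposes no conditions at low energy beyond those of $G_{\rm SM}\times G$.

Let $\mathcal F$ be the space of the localized fields and the modes (1). Let $W_0$ be a $G_{\rm SM}$-invariant polynomial on $\mathcal F$ with character $w$. It will be shown, for any model, that some admissible superpotential agrees with $W_0$ on $\mathcal F$ to any given order.

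Choose a finite connected graph in $Q$ whose vertices include $P$ and whose loops generate $\pi_1(Q)$. The edge holonomies and the localized fields form a smooth affine variety. The reductive group $\mathcal G={\rm SL}(5,\mathbb C)^{\rm vertices}$ acts on it by gauge transformations.

The orbit of the vacuum is closed, because a unitary holonomy representation is completely reducible. Its stabilizer is the complexification of $G_{\rm SM}$. Its normal space $\mathcal N$ consists of the localized fields and the first cohomology of the graph with adjoint coefficients. The space $\mathcal F$ injects into $\mathcal N$, since the graph generates $\pi_1(Q)$.

Let $J$ be the ideal of the orbit. Taking invariants under a reductive group preserves surjections. Both arrows in

$$(J^k)^{\mathcal G}\to(J^k/J^{k+1})^{\mathcal G}=({\rm Sym}^k\mathcal N^*)^{G_{\rm SM}}\to({\rm Sym}^k\mathcal F^*)^{G_{\rm SM}}\tag{24}$$

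are therefore onto. One can thus match $W_0$ degree by degree without disturbing the lower degrees. Averaging the result over $G$ with weight $w$ gives the required superpotential.

#### 4.2.2 The Massless Spectrum

Adding the rows of Table 2 gives

$$I_u=\rho\,[\sigma+(2t+t^2)-(1+2t^2)]=3\rho t,\tag{25a}$$

$$I_q=\rho\,[\sigma+(2+t)-(2t+t^2)]=3\rho,\tag{25b}$$

$$I_e=\rho\,[\sigma+(2t+t^2)-(1+2t^2)]=3\rho t,\tag{25c}$$

$$I_d=\rho\,[\sigma+2t^2-t-1]+wt-wt=3\rho t^2,\tag{25d}$$

$$I_L=\rho\,[\sigma+2t-1-t^2]+t-wt=3\rho t+t-wt.\tag{25e}$$

Since $G$ is abelian, each mass matrix splits into blocks labelled by characters. By (24) the blocks are arbitrary. When they have maximal rank, only the fields counted in (25) remain. These are three families, one $H_d$ with character $t$, and one $H_u$ with character $t^2$. Their charges are exactly those of Table 1.

By (20) and (21), the fields in the adjoint of $G_{\rm SM}$ and those of hypercharge $\pm5$ form

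$$F_{\rm ad}=(t+t^2+w)+w\sigma+2=(1+w)(2+t+t^2),\tag{26a}$$

$$F_\pm=1+w\sigma+t+t^2=(1+w)\sigma.\tag{26b}$$

Every character $\phi$ occurs as often as $w/\phi$, and these two are always distinct. Non-degenerate mass terms therefore exist for all of these fields. They include the singlets in (26a), so no Wilson line modulus remains.

The masses are taken to be small compared with the compactification scale. Mixing with the Kaluza-Klein modes is then a small equivariant correction, which cannot lower a maximal rank.

The symmetry also allows linear terms for the two singlets of character $w$ in (26a). On the locus fixed by $G_{\rm SM}\times G$, their two F-terms are the only ones which can be non-zero. This locus is parametrized by the two neutral singlets, and the Jacobian of the F-terms is an invertible mass matrix. By the implicit function theorem, small linear terms only shift the neutral singlets. The symmetry and the spectrum are unchanged. The MSSM spectrum thus holds on an open set of couplings, and no allowed term has to vanish.

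#### 4.2.3 Doublet-Triplet Splitting and Proton Stability

The Higgs $5$ has character $t^2$ on all of its components. The $\bar5$ at $p$ has character $wt$ on its triplet and $t$ on its doublet. The triplet bilinear therefore has character $w$ and is allowed, whereas the doublet bilinear is neutral and is forbidden. By (25e), no mixing with other fields can lift the doublets. The splitting comes from the sign with which the reflection acts on the tautological line over $p$.

From Table 1, the element $b$ acts on every light field as

$$b=\exp2\pi i\,(B/3-Y/9),\tag{27}$$

where $B$ is baryon number. Any operator invariant under $G_{\rm SM}$ and $b$ therefore satisfies

$$\Delta B\equiv0\pmod3.\tag{28}$$

This is the known selection rule of baryon triality [4,5]. Here $b$ is a symmetry of the seven-dimensional theory. The rule thus covers the exchange of the whole Kaluza-Klein tower of SU(5) gauge bosons, at every loop order. No state lighter than the proton has $B\equiv1$ modulo three, so the proton is stable.

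The element $r^2$ is matter parity, and $\langle r^2,b\rangle=Z_2\times Z_3$ is proton hexality, which is free of anomalies [5]. The group $Z_4^R$ has the universal anomaly described in [7]. Non-perturbative effects and supersymmetry breaking can reduce it to matter parity and generate a small $\mu$. The proton remains stable provided that this sector respects $b$ and adds no light states charged under it.

#### 4.2.4 Fermion Masses and CP Violation

The operators $quH_u$, $qdH_d$, $LeH_d$ and $(LH_u)^2$ all have character $w$. By (24), their coefficients are arbitrary complex matrices, symmetric in the last case. The observed masses, mixing angles and CP violating phase can therefore be accommodated. In particular, the minimal SU(5) relation between down quarks and charged leptons is absent. These parameters are inputs and are not predicted. This completes the proof of (A).

### 4.3 Models without Adjoint Matter

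#### 4.3.1 The Group $Z_4^R$

Take $Q=RP^3$ with $G=\langle r\rangle$, and use the bundle and the vector field of Section 3. Then $b_1=h_1=0$, so there are no bulk chiral modes.

At $o$, place three copies of $10+\bar5$ with character $\rho$ and a neutral $5$. At $p$, place a $\bar5$ whose doublet is neutral. Its triplet then has character $w$. The anomalies $n_o=1$ and $n_p=-1$ equal the indices of the vector field. The triplets pair up, and by (24) one obtains a realistic model with $Z_4^R$.

Non-local breaking on a projective plane was studied in [20]. For matter localized on a three-manifold, an R-symmetry was set aside in [13] on the ground that it would also forbid the triplet mass. The twist at $p$ removes that objection.

#### 4.3.2 The Group $Z_2\times Z_3$

Take the Seifert manifold over $S^2$ with three exceptional fibres $c_k$ of order three and

$$\pi_1(Q)=\langle c_0,c_1,c_2\mid c_0^3=c_1^3=c_2^3,\ c_0c_1c_2=1\rangle.\tag{29}$$

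Its first homology is $Z_3\times Z_9$, so $b_1=0$. Let $\xi$ have holonomy $\omega^k$ around $c_k$, and put $\lambda=\xi^{-1}$.

A cocycle $\varphi$ with values in $\xi$ obeys $3\varphi(c_0)=(1+\omega+\omega^2)\varphi(c_1)=0$. The last relation in (29) then gives $\varphi(c_1)+\omega\varphi(c_2)=0$. The cocycles thus form a line, which consists of coboundaries, and $h_1=0$.

The holonomy of a regular fibre is trivial, so the circle action lifts to $\xi$ by parallel transport. Its element $b$ of order three fixes $c_k$ pointwise, with twist $t^k$. The generator of the circle action has no zeros and gives a bundle $S$ with all $n_x=0$. Let matter parity act trivially on $Q$, with character $\rho$, so that now $\rho^2=w=1$.

Use the multiplets of Table 2 as follows. Place those listed over $z_k$ at one point of $c_k$, and add the Higgs $\bar5$ at the point of $c_0$. Place those listed over the $y_i$ together on one free orbit of $b$. The anomalies cancel at every point, and (25) holds with $w=1$.

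By (24), all vector-like pairs except the Higgs doublets can be given mass. The result is a realistic model with $P_6$ and a stable proton. The doublet mass is small here only by a choice of coupling, as (B) requires. This completes the proof of (C).

## 5 Conclusion

The symmetries of a single three-manifold can enforce both doublet-triplet splitting and exact proton stability in an SU(5) theory with complete multiplets and no light exotics. The manifold $T^3\#RP^3$ does so. A reflection protects the Higgs doublets, and a rotation of order three protects the proton.

The group $Z_4^R\times B_3$ obtained in this way is the largest possible for a realistic model in the class. Of the groups proposed in [1], $Z_2\times Z_3$ is realized as proton hexality, while a second independent $Z_3$ cannot act on the light fields. On the manifold proposed there, no symmetry can forbid the $\mu$ term.

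Localized adjoints are necessary for the full group. The M-theory singularities used in [2,13] supply only the $5$, the $10$ and their conjugates. With such matter and only the MSSM at low energy, a symmetry can protect the Higgs doublets or the proton, but not both. The embedding of these models in a compact $G_2$ geometry, their threshold corrections and the values of the fermion masses remain open.
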